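# The Painlevé I correspondence by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alameddine, Hayford and Marchal proved that the isomonodromic and the minimal-model constructions of the Painlevé I hierarchy have the same times, Lax matrices, Darboux coordinates and Hamiltonians. We give a short, self-contained proof. The equality of the Hamiltonians is one integration by parts in a residue. Differentiating that residue gives Hamilton's equations. The equivalence of the flows follows from a commutator identity and degree counts.

## 1. Known results and what is new

The isomonodromic interpretation of the $(2,2g+1)$ string equations goes back to Moore [Mo]. Takasaki [T, Theorem 3] found Hamiltonians for the string equation and its KdV flows in spectral Darboux coordinates. Marchal and Alameddine [MA, Theorem 8.1] started instead from rank-two connections with one ramified pole and found Hamiltonians of a different form. Related Hamiltonian systems arise by deforming Stäckel systems [B].

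Alameddine, Hayford and Marchal identified the constructions of [T] and [MA] in [AHM, Theorems 5.1, 5.2, 5.5 and Corollary 5.2]. Theirs is the only proof of the full correspondence that I know. This note proves the same theorem for every $g\ge1$, with the same normalization of the Hamiltonians. What is new is the proof, which is simpler in three ways.

1. **Hamiltonians.** The comparison in [AHM] passes through spectral invariants, spectral Hamiltonians, two correction vectors, three Toeplitz relations and a residue lemma. Here it is the single computation (11).
2. **Flows.** In [AHM], compatibility of the Lax system is proved in an appendix using pseudodifferential operators. Here two short lemmas give both directions of the equivalence, the uniqueness of the auxiliary matrices and the commutativity of the flows.
3. **Hamilton's equations.** That the Hamiltonians generate the flows is imported in [AHM] from the theorems of [T] and [MA] cited above. Here it follows, for both families of Hamiltonians at once, by differentiating one residue.

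No result of these papers is assumed. Beyond algebra, we use only local existence and uniqueness for ODEs and the Frobenius theorem.

Several ingredients are borrowed. The series $B$ below is the Gelfand–Dickey resolvent [GD], and the matrices $N(f)$ and their calculus are standard in KdV theory. The comparison of the Lax matrix with the resolvent, and the trace formula for the variation of its determinant, are used in [T]. Section 3 condenses the corresponding arguments of [AHM]. Reading Hamiltonians from a scalar equation is the method of Garnier and Okamoto [O], also used in [MA].

## 2. Definitions and statement

Fix $g\ge1$. Unless stated otherwise, $0\le n\le g-1$. Functions of the times are local and holomorphic. A prime means $\partial_\lambda$, and $E=\begin{pmatrix}0&0\\1&0\end{pmatrix}$.

Series are expanded at $\lambda=\infty$. We write $f_+$ for the polynomial part of $f$ and $\operatorname{res}f$ for its coefficient of $\lambda^{-1}$. Thus $\operatorname{res}$ vanishes on polynomials and on derivatives. On a rational function it is the sum of the finite residues.

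### The isomonodromic side

For $t=(t_1,t_3,\dots,t_{2g-1})$, put
$$
\theta=\lambda^g+\tfrac12\sum_{n=0}^{g-1}t_{2n+1}\lambda^{n-1},
$$
and let $V$ be the sum of the terms of degree at least $g$ in $\lambda\theta^2$. The normalized phase space $\mathcal M_t$ consists of the polynomial matrices $L=\begin{pmatrix}a&b\\c&-a\end{pmatrix}$ such that $\deg a<g$, $b$ is monic of degree $g$, and
$$
h:=a^2+bc=\lambda\theta^2+O(\lambda^{g-1}).\tag{1}
$$
Condition (1) says that the eigenvalues of $L$ are $\pm\lambda^{1/2}\theta+O(\lambda^{-3/2})$, that is, $L$ has irregular times $t$ (see also Section 7). It is equivalent to $c=((V-a^2)/b)_+$. Hence $c$ is monic of degree $g+1$, and the $2g$ free coefficients of $a$ and $b$ are global coordinates on $\mathcal M_t$.

Write $\nabla A=A'+[A,L]$. As in [MA, AHM], a family $L(t)\in\mathcal M_t$ is *isomonodromic* if there are matrices $\hat A_{2n+1}$, polynomial in $\lambda$, with
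$$
\partial L/\partial t_{2n+1}=\nabla\hat A_{2n+1}.
$$
The trace of $\hat A_{2n+1}$ is then independent of $\lambda$ and drops out of this equation. We take it to be zero, which amounts to normalizing the wave matrix to have determinant $1$.

Where $b$ has simple roots $q_j$, put $p_j=a(q_j)$. These are the *oper coordinates*. The first component of a solution of $\Psi'=L\Psi$ satisfies $\psi''=(b'/b)\psi'+W\psi$, where
$$
W=h+b\,(a/b)'=V+\sum_{k=0}^{g-1}H_{\infty,k}\lambda^k-\sum_{j=1}^g\frac{p_j}{\lambda-q_j}.\tag{2}
$$
The second equality defines the $H_{\infty,k}$. The Hamiltonians of [MA] are
$$
\mathrm{Ham}_{2n+1}=\sum_{k=0}^{g-1}\nu_{k+1}H_{\infty,k},
\qquad
T\,(\nu_1,\dots,\nu_g)^{\mathsf T}=\frac{2}{2n+1}\,\mathbf e_{g-n}.\tag{3}
$$
Here $\mathbf e_i$ is the $i$th standard basis vector of $\mathbb C^g$. The matrix $T$ is lower triangular Toeplitz, and its first column $(2,0,t_{2g-1},\dots,t_5)$ lists the first $g$ coefficients of $2\theta$.

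### The minimal-model side

Let $u$ depend on $s=(s_1,s_3,\dots,s_{2g-1})$. Write
$$
x=s_1,\qquad \partial_n=\partial/\partial s_{2n+1},\qquad \sigma_n=\tfrac{2n+1}{2}s_{2n+1}.
$$
For a series $f$ depending on $x$, set
$$
N(f)=\begin{pmatrix}-\frac12f_x&f\\[2pt](\lambda-u)f-\frac12f_{xx}&\frac12f_x\end{pmatrix}.
$$
The series $B=\sum_{m\ge0}R_m\lambda^{-m}$, with $R_0=1$, is determined by
$$
-\det N(B)=(\lambda-u)B^2-\tfrac12BB_{xx}+\tfrac14B_x^2=\lambda.\tag{4}
$$
Put $U=N(B)$ and, for all $m\ge0$,
$$
B_m=(\lambda^mB)_+,\qquad U_m=N(B_m)=(\lambda^mU)_+-R_{m+1}E.
$$
The *Painlevé I hierarchy* consists of the string equation and the KdV flows:
$$
F:=R_{g+1}+\sum_{n=0}^{g-1}\sigma_nR_n=0,
\qquad
\partial_nu=2\,\partial_xR_{n+1}.\tag{5}
$$
Its Lax matrix is
$$
\mathcal A[u]=U_g+\sum_{n=1}^{g-1}\sigma_nU_{n-1}.
$$
Where $\beta=\mathcal A_{12}$ has simple roots $\lambda_j$, put $\mu_j=\mathcal A_{11}(\lambda_j)$. Takasaki's Hamiltonians are
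$$
K_{2n+1}=\sum_{j=1}^g\frac{\bigl(\mu_j^2-\widetilde I_0(\lambda_j)\bigr)B_n(\lambda_j)-\mu_jB_n'(\lambda_j)}{\beta'(\lambda_j)},\tag{6}
$$
where $\widetilde I_0$ is the part of degree at least $g$ of $\lambda\bigl(\lambda^g+\sum_{n=0}^{g-1}\sigma_n\lambda^{n-1}\bigr)^2$.

In [AHM], our $g,L,V,W,R_m,B_m,U_m$ are written $r_\infty-3,\ \hat L,\ -P_2,\ L_{2,1},\ R_{2m-1},\ \widetilde R_m,\ \mathcal U_{2m+1}$.

### The correspondence

**Theorem.** *Identify the times by $t_{2n+1}=(2n+1)s_{2n+1}$.*

**(a)** *We have $\mathcal A[u]\in\mathcal M_t$ if and only if $F=0$. After this equation is used to eliminate $u^{(2g)}$, the map*
$$
\mathbb C^{2g}\to\mathcal M_t,\qquad (u,u_x,\dots,u^{(2g-1)})\mapsto L=\mathcal A[u],
$$
*is polynomial with polynomial inverse. Under it, $q_j=\lambda_j$, $p_j=\mu_j$ and $u=-2\sum_jq_j$.*

**(b)** *Under this identification, $(2n+1)\,\mathrm{Ham}_{2n+1}=K_{2n+1}$.*

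**(c)** *A family $L(t)$ is isomonodromic if and only if $L=\mathcal A[u]$ for a solution $u$ of (5). In that case $(2n+1)\hat A_{2n+1}=U_n$. Exactly one local such family passes through each point of $\mathcal M_t$, and it has a wave matrix satisfying $\Psi'=L\Psi$ and $\partial_n\Psi=U_n\Psi$ for all $n$.*

**(d)** *Where the $q_j$ are distinct, these families are exactly the solutions of*
$$
\partial_nq_j=\frac{\partial K_{2n+1}}{\partial p_j},\qquad
\partial_np_j=-\frac{\partial K_{2n+1}}{\partial q_j}.
$$
*By (b), these are also Hamilton's equations for $\mathrm{Ham}_{2n+1}$ in the time $t_{2n+1}$.*

## 3. Times and Lax matrices: proof of (a)

With the times identified, the definitions read
$$
\widetilde I_0=V,\qquad \beta=(\theta B)_+,\qquad \mathcal A=N(\beta),\qquad F=\operatorname{res}(\theta B).
$$
Since $\theta_x=1/(2\lambda)$, we have
$$
\beta=\theta B-F\lambda^{-1}+O(\lambda^{-2}),\quad
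\beta_x=\theta B_x+O(\lambda^{-1}),\quad
\beta_{xx}=\theta B_{xx}+O(\lambda^{-1}).\tag{7}
$$
Substituting these in $-\det N(\beta)$ and using (4) gives
$$
-\det\mathcal A=\lambda\theta^2-2F\lambda^g+O(\lambda^{g-1}).
$$
The first row $(-\beta_x/2,\beta)$ has the required form. So $\mathcal A\in\mathcal M_t$ exactly when $F=0$.

Equation (4) gives $R_1=u/2$ and, inductively for $m\ge1$, $R_{m+1}=\frac14\partial_x^2R_m$ plus terms of lower differential order. Therefore
$$
R_m=2^{1-2m}u^{(2m-2)}+\text{a polynomial in lower derivatives}\qquad(m\ge1).
$$
In particular, $F=0$ expresses $u^{(2g)}$ as a polynomial in $s$ and the lower derivatives.

For $1\le k\le g$, let $b_k$ and $a_k$ be the coefficients of $\lambda^{g-k}$ in $b=\beta$ and $a=-\beta_x/2$. Up to polynomials in $s$ and lower derivatives, they equal $2^{1-2k}u^{(2k-2)}$ and $-2^{-2k}u^{(2k-1)}$. The map from $(u,\dots,u^{(2g-1)})$ to $(b_1,a_1,\dots,b_g,a_g)$ is thus triangular with nonzero constant diagonal, and so has a polynomial inverse.

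Both sets of Darboux coordinates are read from the first row by the same rule, so they agree. Finally, $-\sum_jq_j=b_1=u/2$. ∎

## 4. Hamiltonians: proof of (b)

Fix $n$ and write $r=B_n$. Since $r=\lambda^nB+O(\lambda^{-1})$ and $b=\theta B+O(\lambda^{-1})$, we have $\theta r-\lambda^nb=O(\lambda^{g-1})$. Dividing by $\theta b$ gives the key estimate
$$
\frac rb=\frac{\lambda^n}{\theta}+O(\lambda^{-g-1}).\tag{8}
$$

Put $\nu=\sum_{k=1}^g\nu_k\lambda^{-k}$. The $i$th entry of $T(\nu_1,\dots,\nu_g)^{\mathsf T}$ is the coefficient of $\lambda^{g-i}$ in $2\theta\nu$. So the linear system in (3) says that $(2n+1)(\theta\nu)_+=\lambda^n$, or
$$
(2n+1)\,\nu=\frac{\lambda^n}{\theta}+O(\lambda^{-g-1}).\tag{9}
$$

By (2) and (3), $\mathrm{Ham}_{2n+1}=\operatorname{res}\nu(W-V)$. Since $W-V=O(\lambda^{g-1})$, the errors in (8) and (9) do not affect this residue. Hence
$$
(2n+1)\,\mathrm{Ham}_{2n+1}=\operatorname{res}\frac{\lambda^n}{\theta}(W-V)=\operatorname{res}\frac rb(W-V).\tag{10}
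$$
Insert $W=a^2+bc+b(a/b)'$, discard the polynomial $rc$, and integrate by parts:
$$
\operatorname{res}\frac rb(W-V)
=\operatorname{res}\left(\frac{r(a^2-V)}{b}+r\Bigl(\frac ab\Bigr)'\right)
=\operatorname{res}\frac{r(a^2-V)-r'a}{b}.\tag{11}
$$
The last expression is the sum of the residues at the roots of $b$, which is (6). ∎

## 5. Flows: proof of (c)

Let $\mathcal M\cong\mathbb C^{3g}$ be the space of pairs $(s,L)$ with $L\in\mathcal M_t$. A variation $Y$ of $L$ changes $h$ by
$$
\operatorname{tr}(LY)=2aY_{11}+cY_{12}+bY_{21}.
$$
Differentiating (1) shows that a tangent vector to $\mathcal M$ lying over $\partial_n$ is a traceless polynomial matrix $Y$ with
$$
\deg Y_{11},\ \deg Y_{12}<g,\qquad
\operatorname{tr}(LY)=(2n+1)\lambda^n\theta+O(\lambda^{g-1}).\tag{12}
$$
Conversely, every such $Y$ is a tangent vector over $\partial_n$, because the first row of a tangent vector is free and (12) then determines $Y_{21}$.

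Call a tangent vector *vertical* if it fixes $s$. Vertical vectors satisfy the same degree bounds, with $\operatorname{tr}(LY)=O(\lambda^{g-1})$.

**Lemma 1.** *If $A$ is a traceless polynomial matrix and $\nabla A$ is vertical, then $A=0$.*

*Proof.* For $A=\begin{pmatrix}\alpha&f\\\gamma&-\alpha\end{pmatrix}$ we have
$$
(\nabla A)_{11}=\alpha'+fc-\gamma b,\qquad
(\nabla A)_{12}=f'+2\alpha b-2af.\tag{13}
$$
Both have degree less than $g$, so
$$
\alpha=\bigl((af-\tfrac12f')/b\bigr)_+,\qquad \gamma=\bigl((fc+\alpha')/b\bigr)_+.
$$
If $f=0$, then $A=0$. Otherwise let $\kappa\lambda^m$ be the leading term of $f$. Then $\deg\alpha<m$, and $\gamma$ has leading term $\kappa\lambda^{m+1}$. It follows that
$$
\operatorname{tr}(L\nabla A)=\operatorname{tr}(LA')=2a\alpha'+cf'+b\gamma'
$$
has leading term $(2m+1)\kappa\lambda^{g+m}$. This contradicts verticality. ∎

**Lemma 2.** *Let $u(x)$ solve the string equation, and put $L=\mathcal A[u]$ and $r=B_n$. Then*
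$$
\nabla U_n=N(w)-2(\partial_xR_{n+1})\,bE,\qquad w=r'+rb_x-r_xb,\tag{14}
$$
*and $Y=\nabla U_n$ satisfies (12).*

*Proof.* Put $\mathcal Df=2(\lambda-u)f_x-u_xf-\frac12f_{xxx}$. The $x$-derivative of (4) is $B\,\mathcal DB=0$, so $\mathcal DB=0$. Apply $\mathcal D$ to $B_m=\lambda^mB-R_{m+1}\lambda^{-1}+O(\lambda^{-2})$. The result is a polynomial, so $\mathcal DB_m=-2\partial_xR_{m+1}$. Consequently,
$$
\mathcal Dr=-2\partial_xR_{n+1},\qquad \mathcal Db=-2\partial_x(F-x/2)=1.
$$

Let $v=rb_x-r_xb$. The commutator $[N(r),N(b)]$ has first row $(-v_x/2,\ v)$ and lower-left entry $-(\lambda-u)v+\frac12(b_xr_{xx}-r_xb_{xx})$. Subtracting $N(v)$ leaves only the lower-left entry $-2(\lambda-u)v+\frac12(rb_{xxx}-br_{xxx})$. Thus
$$
[N(r),N(b)]=N(v)+(b\,\mathcal Dr-r\,\mathcal Db)\,E.
$$
Adding $N(r)'=N(r')+rE$ gives (14).

Next, substitute $r=\lambda^nB+O(\lambda^{-1})$ and (7) in $v$. The main terms cancel, so $\deg v<g$ and $\deg w<g$. By (14), the degree bounds in (12) hold.

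For the trace, the definitions give $L=\theta U+O(1)$ and $U_n=\lambda^nU+O(1)$, so $U_n'=(\lambda^nU)'+O(\lambda^{-2})$. Using $U=O(\lambda)$, $n<g$ and $\operatorname{tr}U^2=2\lambda$, we get
$$
\operatorname{tr}(L\nabla U_n)=\operatorname{tr}(LU_n')
=\theta\operatorname{tr}\bigl(U(\lambda^nU)'\bigr)+O(\lambda^{g-1})
=(2n+1)\lambda^n\theta+O(\lambda^{g-1}).
$$
∎

**Auxiliary matrices.** The matrix $U_n$ involves derivatives of $u$ of order at most $2n$, so by (a) it is a polynomial function on $\mathcal M$. Also by (a), every point of $\mathcal M$ is the initial value of a local solution of the string ODE. Lemma 2 therefore defines a vector field $X_n$ on $\mathcal M$, lying over $\partial_n$, by
$$
X_nL=\nabla U_n.
$$
Along an isomonodromic family, the matrix
$$
\nabla\bigl((2n+1)\hat A_{2n+1}-U_n\bigr)=\partial_nL-X_nL
$$
is vertical. Lemma 1 gives $(2n+1)\hat A_{2n+1}=U_n$. So the isomonodromic families are exactly those satisfying $\partial_nL=\nabla U_n$ for all $n$.

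**Equivalence with (5).** Suppose $u(s)$ solves the string equation and $L=\mathcal A[u]=N(b)$. Then $\partial_nL=N(\partial_nb)-(\partial_nu)\,bE$. Subtracting (14) gives
$$
\partial_nL-\nabla U_n=N(z)-(\partial_nu-2\partial_xR_{n+1})\,bE,
\qquad z=\partial_nb-w.\tag{15}
$$
If the left side vanishes, its upper-right entry gives $z=0$, and the $n$th KdV equation follows.

Conversely, if that KdV equation holds, then $N(z)$ equals the left side and so is vertical. Suppose $z\ne0$, and let $z_m\lambda^m$ be its highest term that is not identically zero. Then
$$
\operatorname{tr}(LN(z))=-az_x+cz+b\bigl((\lambda-u)z-\tfrac12z_{xx}\bigr)
$$
has leading term $2z_m\lambda^{g+m+1}$, a contradiction. Hence $z=0$ and $\partial_nL=\nabla U_n$.

It remains to see that every isomonodromic family comes from a solution of the string equation. For $n=0$ we have $w=b_x$ and $2R_1=u$, so (15) vanishes automatically. Solutions of the string ODE thus give integral curves of $X_0$ through every point of $\mathcal M$. By ODE uniqueness, they give all the integral curves. Applied along each $x$-line, this shows that an isomonodromic family equals $\mathcal A[u]$, where $u=2b_1$ solves the string equation.

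**Compatibility.** Put $\Omega=X_mU_n-X_nU_m+[U_n,U_m]$ for $0\le m,n<g$. The Jacobi identity gives $\nabla\Omega=[X_m,X_n]L$, which is vertical because $[\partial_m,\partial_n]=0$. Lemma 1 gives $\Omega=0$, and hence $[X_m,X_n]=0$. The Frobenius theorem now supplies both the unique family through each point and its wave matrix. ∎

## 6. Hamilton's equations: proof of (d)

Let $d$ be the differential on $\mathcal M_t$ at fixed $t$, and write $K=K_{2n+1}$ and $r=B_n$. The series $\theta$ and $V$ are constant on $\mathcal M_t$, and $dW=O(\lambda^{g-1})$. So (b), (10) and (8) give
$$
dK=\operatorname{res}\frac{\lambda^n}{\theta}\,dW=\operatorname{res}\frac rb\,dW.
$$
By (2),
$$
dW=2a\,da+c\,db+b\,dc+(a/b)'\,db+b\,\bigl(d(a/b)\bigr)'.
$$
As in (11), discard the polynomial $r\,dc$ and integrate the last term by parts:
$$
dK=\operatorname{res}\frac{(2ar-r')\,da+\bigl(rc+(ar/b)'\bigr)\,db}{b}.
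$$

Let a dot denote $X_n$. Formula (13), with $A=U_n$, reads
$$
\dot a=\alpha'+rc-\gamma b,\qquad \dot b=r'+2\alpha b-2ar.
$$
The second equation gives $ar/b=\alpha+O(\lambda^{-1})$. Since $db/b=O(\lambda^{-1})$, we may replace $(ar/b)'$ by $\alpha'$ in the residue. Polynomial multiples of $b$ in the numerator contribute nothing. Hence
$$
dK=\operatorname{res}\frac{\dot a\,db-\dot b\,da}{b}.
$$

Differentiating $b(q_j)=0$ and $a(q_j)=p_j$ gives
$$
(db)(q_j)=-b'(q_j)\,dq_j,\qquad (da)(q_j)=dp_j-a'(q_j)\,dq_j,
$$
and the same formulas hold with dots in place of $d$. In the residue at $q_j$, the terms containing $a'(q_j)$ cancel. What remains is
$$
dK=\sum_{j=1}^g(\dot q_j\,dp_j-\dot p_j\,dq_j).
$$
These are Hamilton's equations. The theorem is proved. ∎

## 7. Complements

These remarks are not needed for the proof. They confirm the convention for the irregular times and recover the auxiliary identifications of [AHM].

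**Formal exponents.** The logarithmic derivative $\eta=\psi'/\psi$ satisfies
$$
\eta^2-h=\eta\,(b'/b-\eta'/\eta)+b\,(a/b)'.
$$
Its two formal solutions in powers of $\lambda^{-1/2}$ are $\eta=\pm\sqrt h-\frac1{4\lambda}+O(\lambda^{-3/2})$. So the times defined by (1) are those of the formal normal form at infinity, with $t_{2g+3}=2$, $t_{2g+1}=0$ and all even times zero.

**Spectral Hamiltonians.** The relation between the $H_{\infty,k}$ and the coefficients of $h$ in [AHM, Theorem 5.3] is (2), read coefficient by coefficient. Now write $\sqrt h=\lambda^{1/2}\theta+\sum_{k\ge1}H^{\rm sp}_k\lambda^{-k-1/2}$. Squaring and substituting in (10) gives
$$
K_{2n+1}=2H^{\rm sp}_{n+1}+\operatorname{res}\frac{\lambda^n(\lambda\theta^2-V)}{\theta}-\operatorname{res}\frac{aB_n'}{b}.
$$
This is [AHM, Theorem 5.4]. The middle term depends only on the times, and the last is Takasaki's correction.

**Poisson brackets.** Let $\ell_j$ be the Lagrange basis polynomials for the nodes $q_j$. Then $\partial_{p_j}a=\ell_j$, $\partial_{q_j}a=-a'(q_j)\ell_j$ and $\partial_{q_j}b=-b/(\lambda-q_j)$. The canonical bracket in $(q,p)$ therefore gives
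$$
\{a(\lambda),a(\mu)\}=\{b(\lambda),b(\mu)\}=0,\qquad
\{a(\lambda),b(\mu)\}=\sum_j\frac{\ell_j(\lambda)\,b(\mu)}{\mu-q_j}=\frac{b(\lambda)-b(\mu)}{\lambda-\mu}.
$$
The last equality is Lagrange interpolation in $\lambda$. These are the Mumford brackets of the coordinates $a,b$ used in [T, AHM].

**Symmetric coordinates.** Write $b=\sum_{k=0}^g(-1)^kQ_k\lambda^{g-k}$, and define $P_1,\dots,P_g$ by $\sum_kP_k\,dQ_k=\sum_jp_j\,dq_j$, so that $(Q,P)$ are canonical. The right side equals $-\operatorname{res}(a\,db/b)$. Hence
$$
P_k=(-1)^{k-1}\operatorname{res}\frac{\lambda^{g-k}a}{b},
\qquad
a=\Bigl(b\sum_{k=1}^g(-1)^{k-1}P_k\lambda^{k-g-1}\Bigr)_+.
$$
We also have $c=((V-a^2)/b)_+$, and (8) gives $B_n=(\lambda^nb/\theta)_+$. So $L$ and, by (11), the Hamiltonians are explicit polynomials in $(Q,P,s)$ of degree at most two in $P$.
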